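\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}

\title[Smooth equivariant compactifications]{Smooth equivariant compactifications of algebraic groups and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth and connected algebraic group over an arbitrary field has a smooth projective two-sided equivariant compactification with normal crossings boundary if and only if it is built from an abelian variety, a reductive group and a split unipotent group, as in the Chevalley--Barsotti theorem. In particular it always has one over a perfect field. Over an algebraically closed field of characteristic $p$, we prove that every homogeneous space $G/H$, with $G$ connected and linear and $H$ smooth, has a smooth projective $G$-equivariant compactification with normal crossings boundary as soon as $p$ exceeds a constant depending only on the rank of $G$. For every $p$, we compactify $G/H$ by a smooth proper stack with finite stabilizers.
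\end{abstract}

\setcounter{section}{-1}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $p$. Call a compactification \emph{good} if it is smooth, projective and equivariant, and its boundary is a divisor with normal crossings. When $p=0$, every homogeneous space has a good compactification, by equivariant resolution of singularities. When $p>0$, Brion constructed normal projective equivariant compactifications and left open whether regular ones exist (\cite[Rem.~4.14]{Brion1}, \cite[\S5.2]{Brion2}). This paper contains two answers. The first one settles the case of groups over perfect fields, and says exactly which groups have a good compactification over the other fields (Theorem \ref{groups}):

\medskip
{\sl A smooth and connected algebraic group $G$ over $k$ has a good $G\times G$-compactification if and only if it has smooth and connected normal subgroups $U\subset L$ such that $U$ is split unipotent, $L/U$ is reductive and $G/L$ is an abelian variety.}
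\medskip

Over a perfect field these subgroups are provided by the Chevalley--Barsotti theorem. C., F. and J.~B.~Sancho de Salas \cite{SSS} deduce that theorem from a geometric criterion for affineness, and they point out that their results fail over imperfect fields. The statement above identifies a geometric property that is lost exactly when the decomposition is lost.

The second answer, which is our main result, concerns homogeneous spaces (Theorem \ref{main}):

\medskip
{\sl For every $r$ there is a constant $p(r)$ with the following property. If $k$ is algebraically closed of characteristic $p>p(r)$, $G$ is a smooth and connected linear group of rank at most $r$, and $H\subset G$ is any smooth subgroup, then $G/H$ has a good $G$-compactification.}
\medskip

This does not follow from characteristic zero by reduction modulo $p$. The unipotent radical of $G$ is arbitrary, so the dimension is not bounded. Moreover $H$ may be a finite group of Lie type, a $p$-group, or the graph of a power of Frobenius, and in general these do not lift. For every $p$, we prove that $G/H$ is compactified by a smooth proper stack with finite stabilizers, and that it has a good compactification when $H$ is an extension of a linearly reductive group by a unipotent group (Theorem \ref{allp}).

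In positive characteristic, good compactifications were known for reductive groups (see \cite[Ch.~6]{BK}, and \cite{Nath} for arbitrary fields) and for certain spherical homogeneous spaces \cite{Huruguen}. Equivariant resolution is known for torus actions of complexity at most three \cite{MN}. Perry and Schreieder \cite{PS} have recently sketched a proof of resolution of singularities for $p$ large with respect to the dimension, and they report an anonymous formal proof for every $p$. The theorem they state is not equivariant. We know of no equivariant version of either result, and we use neither.

Three ideas enter the proofs. The first disposes of unipotent groups: an equivariant affine bundle extends across the boundary once its vector bundle has been twisted enough (Lemma \ref{extension}). Completing affine bundles to projective bundles goes back to Serre \cite{Serre1} for commutative groups; see \cite{Garuti} for Witt vectors. The linear filtrations that we need were found by Stewart \cite{Stewart} and McNinch \cite{McNinch} for connected groups; we give a short proof without connectedness.

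The second idea disposes of reductive stabilizers. We divide a compactification of a reductive group by a reductive subgroup, and observe that for a general polarization every semistable point is stable (Proposition \ref{git}). Quotients of this kind were studied, for particular subgroups, in \cite{Ressayre} and \cite{BKN}. When the finite stabilizers are tame, the theorem of Bergh and Rydh \cite{BR} removes them.

The third idea makes the stabilizers tame. For large $p$, we enlarge an irreducible subgroup $K$ to a group $\Sigma$ whose semisimple part does come from characteristic zero, in such a way that Lang's map turns $\Sigma/K$ into a semisimple group (Theorem \ref{envelope}). This is in the spirit of the envelopes of Nori \cite{Nori}, Seitz--Testerman \cite{ST} and Serre \cite{Serre2}. It rests on theorems of Larsen--Pink \cite{LP} and Steinberg \cite{Steinberg}.

Brion's question is not answered completely. We do not treat non-reduced stabilizers, nor general stabilizers in small characteristic, nor regular but non-smooth compactifications over imperfect fields. We make no attempt to compute $p(r)$. Section \ref{notations} and Proposition \ref{reductive} only collect known facts.

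\section{Notations and conventions}\label{notations}

We assume $p>0$, except in Proposition \ref{reductive}. From Section \ref{quotients} on, $k$ is algebraically closed.

$\bullet$ A \emph{variety} is a geometrically integral separated scheme of finite type over $k$. An \emph{algebraic group} is a smooth group scheme of finite type, and a \emph{subgroup} is closed and smooth. Kernels and stabilizers are scheme-theoretic. A \emph{reductive} group need not be connected. The \emph{rank} is the dimension of a maximal torus. Modules are rational and of finite dimension, and we also regard them as vector groups.

$\bullet$ A divisor on a smooth variety has \emph{normal crossings} if, over $\bar k$, it is reduced and its components are smooth and meet transversally. A \emph{good $G$-compactification} of a $G$-variety $Y$ is a smooth projective $G$-variety containing $Y$ as a $G$-stable open subset whose complement is a divisor with normal crossings. The group $G\times G$ acts on $G$ by $(g,h)x=gxh^{-1}$.

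$\bullet$ If $P\subset G$ is a subgroup and $Y$ is a $P$-variety, $G\times^PY\to G/P$ is the associated bundle. It is a projective morphism when $Y$ is projective and carries a $P$-linearized ample sheaf. Over an algebraically closed field, such a sheaf exists if $P$ is connected and linear and $Y$ is normal and projective \cite[Cor.~6.3]{SSS}.

$\bullet$ By Nagata's theorem \cite[IV.3.3.6]{DG}, an affine group scheme of finite type over $\bar k$ is linearly reductive if and only if its neutral component is diagonalizable and its group of components has order prime to $p$. This class is closed under subgroup schemes, quotients and extensions.

\section{Extension of affine bundles}

\begin{lem}\label{extension}
Let an algebraic group $\Gamma$ act on a smooth variety $Z$, and let $D$ be a $\Gamma$-stable divisor with normal crossings. Let $\mathcal E$ be a $\Gamma$-linearized vector bundle on $Z$, and let $Y\to Z-D$ be a $\Gamma$-equivariant torsor under $\mathcal E|_{Z-D}$. Then there is a $\Gamma$-linearized vector bundle $\mathcal W$ on $Z$ such that $Y$ is a $\Gamma$-stable open subset of the bundle of lines $\mathbb P(\mathcal W)$, and its complement is a divisor with normal crossings.
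\end{lem}

\begin{proof}
The torsor is given by an equivariant extension on $Z-D$,
$$0\to\mathcal E|_{Z-D}\to\mathcal W^\circ\to\OO_{Z-D}\to0,$$
in which $Y$ is the preimage of the section $1$. The inclusion $j\colon Z-D\to Z$ is affine, so the sequence remains exact after applying $j_*$. Let $\mathcal W'\subset j_*\mathcal W^\circ$ be the preimage of $\OO_Z$. It is the union of its coherent equivariant subsheaves \cite[Prop.~15.4]{LMB}, so one of them, $\mathcal W_0$, maps onto $\OO_Z$. The kernel of $\mathcal W_0\to\OO_Z$ is a coherent subsheaf of $j_*j^*\mathcal E$, hence it lies in $\mathcal E(nD)$ for some $n$. Then $\mathcal W=\mathcal W_0+\mathcal E(nD)$ is an equivariant extension
$$0\to\mathcal E(nD)\to\mathcal W\to\OO_Z\to0$$
that restricts to the given one. The complement of $Y$ in $\mathbb P(\mathcal W)$ is the union of the preimage of $D$ and of the hyperplane bundle $\mathbb P(\mathcal E(nD))$. The latter is smooth over $Z$, so this union has normal crossings.
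\end{proof}

In characteristic $p$, an action on a vector group need not be linear. The next lemma is the substitute.

\begin{lem}\label{filtration}
Let an algebraic group $\Gamma$ act by group automorphisms on a vector group $V=\mathbb G_a^n$. Then $V$ has a filtration by $\Gamma$-stable vector subgroups whose successive quotients are $\Gamma$-modules.
\end{lem}

\begin{proof}
The additive functions $A=\Hom(V,\mathbb G_a)$ form a free left module of rank $n$ over the twisted polynomial ring $k[F]$, where $Ff=f^p$. Any basis of $A$ is a system of coordinates on $V$.

For $0\ne f\in A$, let $d(f)$ be the degree in $v$ of the polynomial $f(\gamma v)\in\OO(\Gamma)\otimes k[V]$. It is a power of $p$. The subspaces $A_e=\{f: d(f)\le p^e\}$, with $A_{-1}=0$, are $\Gamma$-stable and of finite dimension, and they commute with field extensions. Since $\Gamma$ is smooth, $d(f^p)=p\,d(f)$, also over $\bar k$. Hence $F\colon A_{e-1}/A_{e-2}\to A_e/A_{e-1}$ preserves linear independence.

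For each $e$, choose elements of $A_e$ whose classes are a basis of a complement to the span of the image of this map. Together they form a basis of $A$ over $k[F]$. If $n>0$, this basis contains a $k$-basis of the first nonzero term $A_e$. Therefore $V\to A_e^*$ is an equivariant coordinate projection onto a nonzero $\Gamma$-module. Its kernel is a $\Gamma$-stable vector group of smaller dimension, and we conclude by induction.
\end{proof}

\section{Compactification of algebraic groups}

\begin{prop}\label{reductive}
A connected reductive group $R$ over any field has a good $R\times R$-compactification whose boundary is the support of an ample effective divisor.
\end{prop}

\begin{proof}
By \cite[Thm.~1.2 and \S3]{Nath}, $R$ has a smooth projective $R\times R$-equivariant compactification which, over $\bar k$, is the toroidal embedding attached to a smooth fan (see also \cite[\S6.2]{BK}). It is covered by the translates of an open set $U^-\times X_T\times U$, where $X_T$ is a smooth toric variety, open in the closure $\overline T$ of a maximal torus. So the boundary has normal crossings, and its components $D_i$ correspond to the rays $v_i$ of the fan of $X_T$.

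As $\operatorname{Pic}(R_{\bar k})$ is finite \cite[Cor.~6.5]{SSS}, some divisor $\sum a_iD_i$ is ample. Its restriction to $\overline T$ is ample and invariant under the Weyl group. Its polytope therefore has a rational interior point $\chi$ fixed by the Weyl group. After multiplying the divisor by an integer, $\chi$ is a character of $R_{\bar k}$. Adding $\operatorname{div}\chi$, we get an ample divisor with coefficients $a_i+\langle\chi,v_i\rangle>0$. The sum of its Galois conjugates is defined over $k$.
\end{proof}

\begin{thm}\label{groups}
For a connected algebraic group $G$ over $k$, the following conditions are equivalent:
\begin{enumerate}
\item $G$ has a good $G\times G$-compactification.
\item There are connected normal subgroups $U\subset L$ of $G$ such that $U$ is split unipotent, $L/U$ is reductive and $G/L$ is an abelian variety.
\end{enumerate}
\end{thm}

\begin{proof}
$(2)\Rightarrow(1)$. We use induction on $\dim U$. Assume first that $U=1$, and let $\overline L$ be given by Proposition \ref{reductive}. Its ample boundary divisor is $L$-linearized, and $G\to G/L$ is locally trivial for the \'etale topology. Hence $X=G\times^L\overline L$ is a good compactification of $G$ for the left action.

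The group $G$ has a connected central subgroup $G_{\rm ant}$ with affine quotient \cite[III.3.8]{DG}. We have $G=L\cdot G_{\rm ant}$, since the quotient by this product is both affine and proper. Now $L\times G_{\rm ant}$ acts on $X$ on the right, $L$ through $\overline L$ and $G_{\rm ant}$ through $G$. This action factors through $G$, because it does so on the dense open subset $G$.

Assume now that $U\ne1$. Take the last nontrivial term of the derived series of $U$, and then its last nontrivial multiple by a power of $p$. This group is normal in $G$, commutative, killed by $p$ and split, so it is a vector group \cite[App.~B]{CGP}. By Lemma \ref{filtration} it contains a normal subgroup $V\ne0$ of $G$ which is a $G$-module under conjugation. By induction $G/V$ has a good compactification $Z$. The formula
$$g(xv)h^{-1}=(gxh^{-1})(hvh^{-1})$$
shows that $G\to G/V$ is a $G\times G$-equivariant torsor under the trivial bundle with fibre $V$, linearized through the second factor. This linearized bundle is defined on all of $Z$, and Lemma \ref{extension} applies.

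\medskip
$(1)\Rightarrow(2)$. The subgroups in (2) are unique: over $\bar k$ they are the affine part of $G$ and its unipotent radical. Being split can be tested over a separable closure \cite[Thm.~B.3.4]{CGP}. So we may assume that $k$ is separably closed. Let $X$ be a good compactification.

(a) \emph{The affine part.} Since $X$ is smooth and projective, it has an Albanese morphism $\alpha\colon X\to A$ with $\alpha(1)=0$, whose formation commutes with field extensions \cite[Exp.~236, \S3]{FGA}. Rational maps from smooth varieties to abelian varieties are morphisms. Hence, over $\bar k$, the restriction $\alpha|_G$ is the Albanese morphism of $G$, that is, the quotient by its affine part \cite[Thm.~8.3]{SSS}. So $\alpha|_G$ is a surjective homomorphism with a smooth, connected and affine kernel $L$. Moreover $X=G\times^LX'$ with $X'=\alpha^{-1}(0)$. Therefore $X'$ is a good $L\times L$-compactification of $L$.

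(b) \emph{The Cartan subgroup.} Let $T$ be a maximal torus of $L$ and $C$ its centralizer. The closure $Y$ of $C$ is a connected component of the fixed locus of $T$ acting on $X'$ by conjugation. At a geometric point of $Y$, choose formal coordinates that are eigenvectors of $T$ and include equations for the boundary components. Then $Y$ is defined by the coordinates of nonzero weight. None of these is a boundary equation, since $Y$ is not contained in the boundary. So $Y$ is smooth and projective, and $Y-C$ has normal crossings.

We claim that the unipotent group $C/T$ is split. Otherwise it has a nontrivial wound quotient $W$ which is commutative and killed by $p$ \cite[B.3]{CGP}. This $W$ is a hypersurface in $\mathbb G_a^n$, defined by an additive polynomial whose principal part $\sum c_ix_i^{p^{d_i}}$ has no nontrivial zero in $k^n$ \cite[B.1.7, B.1.13]{CGP}. If a $k((z))$-point of $W$ had a pole, its leading coefficients would give such a zero. Thus $W(k((z)))=W(k[[z]])$.

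Each component of $Y-C$ is smooth, so its $k$-points are dense, and through a general one there is a transversal $k[[z]]$-point of $Y$. It follows that the functions $x_i$, pulled back to $C$, have no poles on $Y$. They are then constant, which is absurd. This proves the claim.

So $C/T$ is an affine space. The $T$-torsor $C\to C/T$ has a section through $1$, and this section is a homomorphism because the units on an affine space are constant. Hence $C=T\times C_u$, with $C_u$ split unipotent.

(c) \emph{The unipotent radical.} Let $U$ be the largest connected normal unipotent subgroup of $L$ defined over $k$. Then $L/U$ is pseudo-reductive, and the image of $C$ is a Cartan subgroup of it. This image is commutative and pseudo-reductive \cite[Prop.~1.2.4]{CGP}, so $C_u\subset U$ and the image is a torus. A pseudo-reductive group whose Cartan subgroups are tori is reductive \cite[Thm.~11.1.1]{CGP}. Thus $L/U$ is reductive.

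Finally, $T$ acts trivially on the largest wound quotient of $U$ \cite[Prop.~B.4.4]{CGP}. So the centralizer of $T$ in $U$, which is $C_u$, maps onto that quotient. As $C_u$ is split, the quotient is trivial and $U$ is split.
\end{proof}

\begin{cor}\label{perfect}
Every connected algebraic group $G$ over a perfect field has a good $G\times G$-compactification.
\end{cor}

\begin{proof}
The affine part of $G_{\bar k}$ and its unipotent radical descend to $k$, and connected unipotent groups over a perfect field are split.
\end{proof}

\section{Quotients of a compactified reductive group}\label{quotients}

\begin{prop}\label{git}
Let $M$ be a connected reductive group, and let $X$ be a good $M\times M$-compactification whose boundary is the support of an ample effective divisor. Let $\Sigma$ be a reductive group and $\rho\colon\Sigma\to M$ a homomorphism with finite kernel. Let $M$ act on $X$ by left multiplication and $\Sigma$ by $\sigma\cdot x=x\rho(\sigma)^{-1}$. Then there is an $M\times\Sigma$-stable open subset $X^s$ containing $M$ such that the stack $[X^s/\Sigma]$ is proper, with finite inertia and projective coarse space.
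\end{prop}

\begin{proof}
Let $D_1,\dots,D_m$ be the boundary components. Each $\OO(D_i)$ has an $M\times M$-linearization for which its canonical section is invariant. If a torus $T'\subset\Sigma$ fixes a point $x$, let $\chi_i(T',x)$ be its weight on the fibre of $\OO(D_i)$ at $x$.

If $T'\ne1$, these weights are not all zero. Indeed, choose formal coordinates at $x$ that are eigenvectors of $T'$ and include equations for the $D_i$ through $x$. If these equations had weight zero, the fixed locus of $T'$ would not be contained in the boundary. But $T'$ has no fixed point in $M$.

Fix a maximal torus of $\Sigma$. Only finitely many tori $T'\neq1$ occur as reduced neutral components of its stabilizers on $X$. For each of them the weights $\chi_i(T',x)$ take finitely many values. The positive ample combinations of the $D_i$ form a nonempty open cone. So there are integers $a_i>0$ such that $\mathcal L=\OO(\sum a_iD_i)$ is ample and
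$$\textstyle\sum_i a_i\chi_i(T',x)\ne0$$
for all these $T'$ and all their fixed points $x$.

Let $X^s$ be the semistable locus of $\mathcal L$ for $\Sigma$. It is $M$-stable, because the two actions commute. It contains $M$, because the canonical section of $\mathcal L$ is invariant and does not vanish on $M$.

By the choice of the $a_i$, all invariant sections of positive powers of $\mathcal L$ vanish at any point fixed by a nontrivial torus of $\Sigma$. So the stabilizers of the points of $X^s$ contain no such torus. A closed orbit in $X^s$ is affine, so the reduced stabilizer of any of its points is reductive \cite{Richardson}, and hence finite. Every orbit closure in $X^s$ contains a closed orbit. Thus all stabilizers are finite and all semistable points are stable. By \cite[Thm.~1.10, Cor.~2.5 and App.~1]{MFK}, $\Sigma$ acts properly on $X^s$ with a projective geometric quotient. This is the assertion.
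\end{proof}

\section{Orbifold models of homogeneous spaces}

In this section $G$ is a connected linear algebraic group and $H\subset G$ is a subgroup.

\begin{dfn}
A \emph{model} of $G/H$ consists of a linear algebraic group $\Sigma$, a smooth $G\times\Sigma$-variety $Z$, a stable divisor $D\subset Z$ with normal crossings, and a $G$-equivariant $\Sigma$-torsor $Z-D\to G/H$. We require the stack $[Z/\Sigma]$ to be proper, with finite inertia and projective coarse space. The model is \emph{tame} if the stabilizers in $\Sigma$ of the points of $Z$ are linearly reductive. We use the same terms when $H$ is only a subgroup scheme.
\end{dfn}

The requirement on the stack passes from $Z$ to any $Z'$ with an equivariant projective morphism $Z'\to Z$ and a linearized relatively ample sheaf. Indeed $[Z'/\Sigma]\to[Z/\Sigma]$ is then representable and projective, and a power of the sheaf descends to a relatively ample sheaf on the coarse space.

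\begin{prop}\label{destack}
If $G/H$ has a tame model, it has a good $G$-compactification.
\end{prop}

\begin{proof}
Let $\mathcal X=[Z/\Sigma]$. Its boundary $\mathcal D=[D/\Sigma]$ may have self-intersections. We remove them by blowing up its strata in order of increasing dimension, which is an equivariant operation. The components of $\mathcal D$ are $G$-stable, since $G$ is connected. Fix an order on them.

By \cite[Thm.~B]{BR}, a smooth tame stack with such a divisor has a sequence of blow-ups with smooth centres and of root constructions along boundary components, $(\mathcal X',\mathcal D')\to(\mathcal X,\mathcal D)$, such that the coarse space $X'$ of $\mathcal X'$ is smooth and the image of $\mathcal D'$ has normal crossings. The morphism of coarse spaces is projective (\emph{loc.\ cit.}, Introduction). The sequence is compatible with smooth morphisms that preserve stabilizers.

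Apply this compatibility to the action and to the projection $G\times\mathcal X\to\mathcal X$. It shows that the successive centres are $G$-stable. So they do not meet the orbit $G/H$, and the action lifts to $\mathcal X'$. Coarse spaces commute with flat base change, so $G$ acts on $X'$. Thus $X'$ is a good compactification.
\end{proof}

Let $P$ be minimal among the parabolic subgroups of $G$ containing $H$. Let $U$ be its unipotent radical, $M=P/U$, and $K$ the image of $H$ in $M$. Then $K$ is \emph{irreducible} in $M$, that is, it lies in no proper parabolic subgroup. By the Borel--Tits theorem \cite[\S3]{BT}, an irreducible subgroup has no nontrivial normal unipotent subgroup, finite or not. In particular $K$ is reductive.

\begin{dfn}\label{defenv}
An \emph{envelope} of $K$ in $M$ is a reductive group $\Sigma\supset K$, with a homomorphism $\rho\colon\Sigma\to M$ that extends the inclusion and has finite kernel, such that:
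\begin{enumerate}
\item $\Sigma/K$ has a good $\Sigma$-compactification with a $\Sigma$-linearized ample sheaf;
\item every simple $K$-module is the restriction of a $\Sigma$-module.
\end{enumerate}
\end{dfn}

The group $K$ is always an envelope of itself.

\begin{prop}\label{model}
Let $\Sigma$ be an envelope of $K$ in $M$, and let $X^s$ be as in Proposition \ref{git}. Then $G/H$ has a model with group $\Sigma$, each of whose stabilizers is contained in the stabilizer of a point of $X^s$.
\end{prop}

\begin{proof}
(a) \emph{A model of $M/K$.} Let $Y$ be the compactification of $\Sigma/K$, and let $Z_0=X^s\times Y$, with $\Sigma$ acting diagonally and $M$ acting on the first factor. The map
$$M\times\Sigma/K\to M/K,\qquad(m,\sigma K)\mapsto m\rho(\sigma)K,$$
is a $\Sigma$-torsor: its base change by $M\to M/K$ is the trivial torsor $M\times\Sigma\to M$, $(m,\sigma)\mapsto m\rho(\sigma)$. So $Z_0$ is a model of $M/K=P/HU$.

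Let $W$ be a simple $K$-module, extended to $\Sigma$. The pull-back of the vector bundle $M\times^KW$ to $M\times\Sigma/K$ is the trivial bundle with fibre $W$, linearized by the action of $\Sigma$ on $W$. Hence it extends to a $P\times\Sigma$-linearized bundle on $Z_0$.

(b) \emph{A tower of affine bundles.} Choose connected normal subgroups $U=U_0\supset U_1\supset\dots\supset U_n=1$ of $P$ such that each $U_j/U_{j+1}$ is killed by $p$ and central in $U/U_{j+1}$. Put $H_j=HU_j$. Then $H_j/H_{j+1}$ is identified with
$$V=U_j/(U_j\cap H_{j+1}).$$
This is a quotient of $U_j/U_{j+1}$, hence a vector group. An element $uh$, with $u\in U_j$ and $h\in H$, acts on it by $v\mapsto u+hvh^{-1}$. Conjugation by $H\cap U$ is trivial on $V$, so the additive part of this action factors through $H_j\to K$.

By Lemma \ref{filtration}, $V$ has a filtration by $K$-stable vector subgroups $V_t$ whose successive quotients are simple $K$-modules. The stabilizers in $H_j$ of the origins of the $V/V_t$ form a chain between $H_{j+1}$ and $H_j$.

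Doing this for every $j$, we obtain subgroup schemes
$$HU=Q_0\supset Q_1\supset\dots\supset Q_l=H$$
such that $Q_i/Q_{i+1}$ is a simple $K$-module $W_i$, on which $Q_i$ acts by affine transformations with linear part given by $Q_i\to K$. Hence $P/Q_{i+1}\to P/Q_i$ is a $P$-equivariant torsor under the pull-back of $M\times^KW_i$.

(c) \emph{Conclusion.} Suppose that we have a model $Z_i$ of $P/Q_i$, with an equivariant morphism $Z_i\to Z_0$ lying over $P/Q_i\to M/K$. Pull the torsor $P/Q_{i+1}\to P/Q_i$ back to the complement of the boundary in $Z_i$. By (a), its vector bundle extends to $Z_i$. Lemma \ref{extension}, with $\Gamma=P\times\Sigma$, gives a projective bundle $Z_{i+1}\to Z_i$ which is a model of $P/Q_{i+1}$.

We end with a model $Z_l$ of $P/H$. Its coarse space is a normal projective $P$-variety, and $G/P$ is projective. So $G\times^PZ_l$ is a model of $G/H$. The assertion on stabilizers is clear from the construction.
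\end{proof}

\begin{thm}\label{allp}
Let $G$ be a connected linear algebraic group over an algebraically closed field of any characteristic $p>0$, and let $H\subset G$ be a subgroup.
\begin{enumerate}
\item $G/H$ is a dense open substack of a smooth and proper $G$-stack with finite inertia and projective coarse space, and its complement has normal crossings locally in the smooth topology.
\item If $H$ has a normal unipotent subgroup with linearly reductive quotient, then $G/H$ has a good $G$-compactification. This holds if $H$ is connected and solvable, or finite with a normal Sylow $p$-subgroup.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Propositions \ref{reductive}, \ref{git} and \ref{model} with $\Sigma=K$. This gives (1). In case (2), the normal unipotent subgroup has trivial image in $K$, so $K$ is linearly reductive. The model is then tame, and Proposition \ref{destack} applies.
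\end{proof}

\section{Envelopes in large characteristic}

In general the envelope $\Sigma=K$ does not give a tame model. This section constructs a better one.

\begin{thm}\label{envelope}
For every $r$ there is a constant $p(r)$ with the following property. Let $p>p(r)$, let $M$ be a connected reductive group of rank at most $r$, and let $K\subset M$ be an irreducible subgroup. Then there are an envelope $\Sigma$ of $K$ in $M$ and a compactification $X$ of $M$ as in Proposition \ref{git} such that every finite stabilizer of $\Sigma$ on $X$ is linearly reductive.
\end{thm}

\begin{ex}
For $K=\SL_2(\mathbb F_q)\subset M=\SL_2$, the envelope is $\SL_2$, and Lang's map identifies $\Sigma/K$ with $\SL_2$. For the graph $K\subset M=\SL_2\times\SL_2$ of a power of Frobenius, it is $\SL_2\times\SL_2$, and again $\Sigma/K\simeq\SL_2$. The general construction combines these two cases.
\end{ex}

There are finitely many root data of rank at most $r$, so we fix one. From now on, \emph{$p$ large} means larger than a constant depending only on this root datum. Over a ring $\mathbb Z[1/m]$, we fix:
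\begin{itemize}
\item the split group $M_0$ with this root datum, and a closed immersion $M_0\subset\GL_n$;
\item a representation $E_0$ of $\GL_n$, and a line in it whose stabilizer is $M_0$;
\item a compactification $X_0$ of $M_0$ as in Proposition \ref{reductive}.
\end{itemize}
These data exist over $\mathbb Q$, and they spread out. For $p$ large they give, over $k$, a faithful $M$-module $V=k^n$, a $\GL(V)$-module $E$ with a line $\ell$ whose stabilizer is $M$, and the compactification $X$.

We need three lemmas. Let $K'$ be the simply connected cover of the derived group of $K^0$, and let $T_K$ be the largest central torus of $K^0$.

\begin{lem}\label{structure}
For $p$ large, there are a simply connected semisimple group $\mathbf B$ over $\Fp$, an action of $K/K^0$ on $\mathbf B$ by automorphisms defined over $\Fp$, and a $K$-equivariant homomorphism
$$\pi\colon N=K'\times\mathbf B(\Fp)\to K$$
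that extends $K'\to K$ and has central kernel, such that:
\begin{enumerate}
\item for $x\in N$, the element $\pi(x)$ acts on $K'\times\mathbf B_k$ as conjugation by $x$;
\item $K/\pi(N)$ is linearly reductive.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be the reduced centralizer of $K^0$ in $K$. The finite group $K/K^0C$ acts faithfully on the based root datum of $K^0$, whose rank is at most $n$. So its order is prime to $p$ if $p>n+1$.

The torus $C^0=T_K$ is central in $C$, and $C=T_KC_1$ for some finite subgroup $C_1$ \cite[Lemme~5.11]{BS}. By Jordan decomposition, every element of $C$ of $p$-power order lies in $C_1$. These elements generate a finite normal subgroup $B$ of $K$, and $C/T_KB$ has order prime to $p$. Hence $K/K^0B$ has order prime to $p$.

By \cite[Thm.~0.2]{LP}, the finite group $B\subset\GL(V)$ has normal subgroups $B_3\subset B_2\subset B_1$ with the following properties: $B_3$ is a $p$-group; $B_2/B_3$ is abelian of order prime to $p$; $B_1/B_2$ is a product, possibly empty, of simple groups of Lie type in characteristic $p$; and $[B:B_1]$ is bounded in terms of $n$.

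The largest normal $p$-subgroup of $B$ is normal in $K$, so $B_3=1$. Since $B$ is generated by elements of $p$-power order, $B_1=B$ for $p$ large. For the same reason, if $p>n$ then $B$ fixes each of the at most $n$ characters of $B_2$ that occur in $V$, so $B_2$ is central. The abelianization of $B$ is a $p$-group and a quotient of $B_2$, so it is trivial. Thus $B$ is a perfect central extension of a product of simple groups of Lie type in characteristic $p$.

For $p\ge5$ the universal central extension of $B$ is $\mathbf B(\Fp)$, where $\mathbf B$ is a product of Weil restrictions of simply connected, absolutely almost simple groups over finite fields \cite[\S6.1]{GLS}. We use the same algebraic factor for isomorphic simple groups. By Steinberg's description of automorphisms \cite[\S2.5]{GLS}, every automorphism of $\mathbf B(\Fp)$ comes from a unique $\Fp$-automorphism of $\mathbf B$. So the action of $K/K^0$ on $B$ lifts to $\mathbf B$.

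Define $\pi$ by the two coverings. Then (1) holds because $B$ and $K^0$ commute. The neutral component of $K/\pi(N)$ is a torus and its group of components is $K/K^0B$, which gives (2).
\end{proof}

Consider the infinite product
$$\widehat S=\prod_{i\ge0}K'^{(p^i)}\times\mathbf B_k=\prod_{\omega\in\Omega}S_\omega,$$
where $K'^{(p^i)}$ is the $i$-th Frobenius twist and the $S_\omega$ are the almost simple factors. The Frobenius morphisms define an injective map $\omega\mapsto\omega+1$ of $\Omega$, and isogenies $F\colon S_\omega\to S_{\omega+1}$ with zero differential. The set $\Omega$ is a finite disjoint union of cycles, coming from $\mathbf B$, and of rays, coming from $K'$. Each ray has an \emph{initial} element, which is a factor of $K'$. We identify $N$ with a subgroup of $\widehat S$:
$$N=\{x\in\widehat S: x_{\omega+1}=F(x_\omega)\text{ for all }\omega\}.$$
The group $K$ acts on $\widehat S$, commuting with $F$, and $\pi(x)$ acts as conjugation by $x$.

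Call an $\widehat S$-module \emph{restricted} if it is a finite direct sum of modules $\bigotimes_\omega L(\lambda_\omega)$, where the highest weights $\lambda_\omega$ are $p$-restricted and almost all zero.

\begin{lem}\label{steinberg}
Restriction is an equivalence from restricted $\widehat S$-modules to semisimple $N$-modules. If a $K$-module is semisimple over $N$, its restricted structure makes it a module over $\widehat S\rtimes K$.
\end{lem}

\begin{proof}
Steinberg's tensor product theorem for $K'$ and his restriction theorem for $\mathbf B(\Fp)$ \cite{Steinberg} say that the simple restricted modules remain simple and pairwise non-isomorphic over $N$, and that they give all the simple $N$-modules. This is the first assertion. In particular, a semisimple $N$-module has a unique restricted structure. Transporting this structure by an element of $K$ gives another one, so the two coincide. This is the second assertion.
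\end{proof}

The lemma applies to every simple $K$-module, by Clifford's theorem. It also applies to $V$: since $K$ is irreducible in $M$, the $K$-module $V$ is semisimple for $p$ large \cite[Thm.~5.4]{Serre2}.

Let $I$ be the set of those $\omega$ for which $S_\omega$ acts nontrivially on $V$. It is finite and $K$-stable. It meets every cycle, because every factor of $\mathbf B(\Fp)$ acts nontrivially on $V$. It contains every initial element, because otherwise a factor of $K'$ would act on $V$ through $F$, whereas $\ker\pi$ is central. Put
$$S=\prod_{\omega\in I}S_\omega .$$
The group $S$ acts on $V$ with finite kernel.

\begin{lem}\label{bounded}
For $p$ large, the pair $(S,V)$ is the reduction of a member of a finite list of pairs $(S_0,V_0)$ defined over $\mathbb Z$, and this list depends only on $n$. Moreover $S$ maps into $M$.
\end{lem}

\begin{proof}
We have $\dim S\le n^2$. If $\lambda$ is restricted and $\alpha$ is a simple root, then $L(\lambda)$ has the weights $\lambda-j\alpha$ for $0\le j\le\langle\lambda,\alpha^\vee\rangle$. So the highest weights of $V$ satisfy $\langle\lambda,\alpha^\vee\rangle<n$. Hence there are finitely many possibilities for the root system of $S$ and the highest weights of $V$.

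For $p$ large these weights lie in the bottom alcove, and so do all the dominant weights of $S$ on $E$. By the linkage principle \cite[II.5.6, II.6.17]{Jantzen}, $V$ is then a direct sum of Weyl modules, which proves the first assertion. By the same principle, $E$ is a restricted module. The line $\ell\subset E$ is stable under $N$, because $\pi(N)\subset M$. By Lemma \ref{steinberg} it is stable under $S$. So $S$ maps into $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{envelope}]
(a) \emph{The group $\Sigma$.} Let $I'\subset I$ be the set of non-initial elements. For $\omega\in I'$, let $a(\omega)>0$ be the least integer such that $\omega=\omega'+a(\omega)$ for some $\omega'\in I$. Let $\iota\colon N\to S$ be the projection.

Every element of $\Omega$ is uniquely of the form $\omega+b$, with $\omega\in I$, $b\ge0$ and $\omega+1,\dots,\omega+b\notin I$. Define $s\colon S\to\widehat S$ by $s(x)_{\omega+b}=F^b(x_\omega)$. The maps $\iota$ and $s$ are $K$-equivariant, and $s\circ\iota$ is the inclusion of $N$. So $\iota$ is an isomorphism of $N$ onto the subgroup
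$$\iota(N)=\{x\in S: x_\omega=F^{a(\omega)}(x_{\omega'})\text{ for all }\omega\in I'\}.$$

Since $\pi(x)$ acts on $S$ as conjugation by $\iota(x)$, the elements $(\iota(x)^{-1},\pi(x))$, for $x\in N$, form a normal subgroup $\Delta$ of $S\rtimes K$. Put
$$\Sigma=(S\rtimes K)/\Delta .$$
The map $K\to\Sigma$ is a closed immersion, because $\iota$ is one. The image $\overline S$ of $S$ is normal in $\Sigma$, and
$$\Sigma/\overline S=K/\pi(N),\qquad\Sigma/K=S/\iota(N).$$
We have $\Sigma^0=\overline S\cdot T_K$, and $T_K$ centralizes $\overline S$. So $\Sigma$ is reductive.

(b) \emph{Extension of modules.} Let $W$ be a $K$-module that is semisimple over $N$. By Lemma \ref{steinberg} it is a module over $\widehat S\rtimes K$. Through $s$ it becomes a module over $S\rtimes K$, on which $\Delta$ acts trivially. So $W$ extends to $\Sigma$. This proves condition (2) of Definition \ref{defenv}.

For $W=V$ we obtain a homomorphism $\rho\colon\Sigma\to\GL(V)$, whose image lies in $M$ by Lemma \ref{bounded}. It is injective on $T_K$ and nontrivial on each simple factor of $\overline S$, so its kernel is finite.

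(c) \emph{Compactification of $\Sigma/K$.} Let $S'=\prod_{\omega\in I'}S_\omega$, and let $S$ act on $S'$ by
$$(x\cdot y)_\omega=x_\omega\,y_\omega\,F^{a(\omega)}(x_{\omega'})^{-1}.$$
Since $F$ has zero differential, every orbit map has surjective differential. So all orbits are open, the action is transitive, and the stabilizers are smooth. The stabilizer of $1$ is $\iota(N)$. Therefore $\Sigma/K\simeq S'$. Under this identification $K$ acts by group automorphisms, and $S\rtimes K$ acts through a homomorphism to the linear group
$$\Theta=(S'\times S')\rtimes\Aut(S').$$

There are finitely many possibilities for the simply connected group $S'$, because $\dim S'\le n^2$. Over $\mathbb Q$, each of the corresponding split groups has a good $\Theta$-compactification with a linearized ample sheaf, by equivariant resolution of singularities \cite[3.9.1, 3.35, 3.36]{Kollar}. These compactifications spread out, so they exist over $k$ for $p$ large. The subgroup $\Delta$ acts trivially on $S'$, hence on its compactification. This proves condition (1) of Definition \ref{defenv}. So $\Sigma$ is an envelope.

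(d) \emph{The stabilizers.} Let $(S_0,V_0)$ be in the list of Lemma \ref{bounded}, with representation $\rho_0\colon S_0\to\GL_n$. For a geometric point $(g,x)$ of $\GL_n\times X_0$, consider the subgroup scheme
$$\{y\in S_0:\ g\rho_0(y)g^{-1}\text{ lies in }M_0\text{ and fixes }x\text{ on the right}\}.$$
These are the fibres of a morphism of schemes of finite type over $\mathbb Z[1/m]$. So those that are finite have order bounded by a constant $c$. The list is finite, so one constant works for all its members.

Now let $p>c$, and let $x\in X$ have finite stabilizer $\Sigma_x$. The stabilizer $S_x$ of $x$ in $S$ is one of the finite group schemes above. Its order is less than $p$, so it is linearly reductive. The group $\Sigma_x$ is an extension of a subgroup scheme of $K/\pi(N)$ by a quotient of $S_x$. By Lemma \ref{structure}(2), it is linearly reductive.
\end{proof}

\section{Compactification of homogeneous spaces in large characteristic}

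\begin{thm}\label{main}
Let $k$ be algebraically closed of characteristic $p>p(r)$. Let $G$ be a connected linear algebraic group of rank at most $r$, and let $H\subset G$ be any subgroup, connected or not. Then $G/H$ has a good $G$-compactification.
\end{thm}

\begin{proof}
Let $P$, $M$ and $K$ be as before Definition \ref{defenv}. The group $M$ has the same rank as $G$. Take $\Sigma$ and $X$ as in Theorem \ref{envelope}. The stabilizers of $\Sigma$ on $X^s$ are finite by Proposition \ref{git}, hence linearly reductive. So the model of $G/H$ given by Proposition \ref{model} is tame, and Proposition \ref{destack} gives the compactification.
\end{proof}

For connected stabilizers, the Chevalley--Barsotti theorem removes the linearity assumption.

\begin{cor}
Let $G$ be a connected algebraic group of rank at most $r$ over an algebraically closed field, and let $H\subset G$ be a connected subgroup. If $p>p(r)$, or if $H$ is solvable, then $G/H$ has a good $G$-compactification.
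\end{cor}

\begin{proof}
Dividing by the kernel of the action does not increase the rank, so we may assume that $G$ acts faithfully on $G/H$. Then $H$ is affine \cite[\S3.1]{Brion2}, and so it lies in the affine part $L$ of $G$. By Theorem \ref{main} or Theorem \ref{allp}(2), $L/H$ has a good $L$-compactification $Y$. Since $G/L$ is an abelian variety, $G\times^LY$ is a good $G$-compactification of $G/H$.
\end{proof}

\end{document}
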